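\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tp}{\mathrm{top}_L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}

\title{A Nearly-Linear Work Parallel Algorithm for the\\ Bidirected Cut Relaxation and Coded Multicast}
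\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bidirected cut relaxation is a standard linear programming bound for the Steiner tree problem.
Its feasible region also describes multicast with network coding in an undirected network.
Known methods for solving it handle each of the $k$ terminals separately, and take $\Omega(mk)$ time on sparse graphs with $m$ edges.
We give a randomized algorithm which finds a $(1+\epsilon)$-approximate solution in $2^{O(1/\epsilon)}m\log^{O(1)}m$ work and $2^{O(1/\epsilon)}\log^{O(1)}m$ depth, for every $k$.
The same bounds hold for maximizing the multicast rate under edge capacities.
For fixed $\epsilon$, this removes the factor $k$ from the running time and is optimal up to logarithmic factors.
Our results follow from a structural theorem: at a $1+\epsilon$ loss on every edge, the $k$ flows defining the relaxation can be replaced by $2^{O(1/\epsilon)}\log^4 m$ flows, each serving a random batch of terminals.
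We show that the exponential dependence on $1/\epsilon$ is necessary for such a formulation.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The bidirected cut relaxation plays a central role in two areas.
In combinatorial optimization, it is a classical lower bound on the cost of a Steiner tree \cite{Edm67,Won84}, whose integrality gap was recently shown to be below $2$ \cite{BGT24,PT26}.
In information theory, it characterizes the link rates at which a source can multicast to a set of receivers using network coding \cite{ACLY00,AC04,LLL06,LRM06}.
In both settings the number of terminals may be comparable to the size of the graph.

Let $G=(V,E)$ be a connected undirected multigraph with $m$ edges, a root $r$, and a set $T\subseteq V\setminus\{r\}$ of $k\ge1$ terminals.
Replace each edge by two opposite arcs to obtain an arc set $A$, and define
\[
\cB=\left\{x\in\R^A_{\ge0}\;:\;x(\delta^-(S))\ge1\text{ for all }S\subseteq V\setminus\{r\}\text{ with }S\cap T\ne\emptyset\right\},
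\]
where $\delta^-(S)$ is the set of arcs entering $S$.
Thus $x\in\cB$ when each terminal, taken alone, can receive a unit flow from $r$ within the capacities $x$.
Write $\bar x_e$ for the sum of $x$ over the two arcs of an edge $e$.
Given positive costs $c$ and capacities $u$ on the edges, we consider the problems
\begin{align}
&\min_{x\in\cB}\ \textstyle\sum_e c_e\bar x_e, \label{eq:cost}\\
&\min_{x\in\cB}\ \textstyle\max_e \bar x_e/u_e, \label{eq:cong}\\
&\min_{x\in\cB,\ \bar x\le u}\ \textstyle\sum_e c_e\bar x_e. \label{eq:both}
\end{align}
Problem \eqref{eq:cost} is the \emph{bidirected cut relaxation}.
The reciprocal of \eqref{eq:cong} is the \emph{coded multicast capacity} of the network, and \eqref{eq:both} asks for the cheapest multicast of a prescribed rate, normalized to one.
Our goal is to compute a nearly optimal $x$ for each of these problems.

\subsection{Our Contributions}

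We give $(1+\epsilon)$-approximation algorithms for \eqref{eq:cost} and \eqref{eq:cong} which, for fixed $\epsilon$, have nearly linear work and polylogarithmic depth (Theorem~\ref{thm:main}).
For \eqref{eq:both} we give a reduction to polylogarithmically many minimum-cost flows, which exceeds the capacities by a factor of at most $1+\epsilon$ (Theorem~\ref{thm:both}).

Nearly linear time was known at the two extremes, where there is one terminal or where every non-root vertex is a terminal.
Between them, the natural formulation has one flow for each terminal, so even writing down an iterate takes $mk$ space.
To our knowledge, the following question was open: \emph{can these problems be solved to accuracy $1+\epsilon$ in nearly linear time, regardless of the number of terminals?}
We resolve it for every fixed $\epsilon>0$.

Our approach has two parts.
First, we split the terminals into random batches, and require a single flow which serves a whole batch \emph{simultaneously}, using the root and the later batches as sources.
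This restricts the feasible region, and we prove that it loses almost nothing (Theorem~\ref{thm:round}).
The main step shows that adding a $1/\ln L$ fraction of reverse capacity lets the terminals draw their flows from one another, with total usage at most $L$ times the capacity of each arc.
Its proof truncates the dual potentials at a harmonically distributed order statistic.
Second, we solve the resulting problem, which has few commodities, by multiplicative weights.

Our dependence on $1/\epsilon$ is exponential, so the work is $m^{1+o(1)}$ only for $\epsilon=\omega(1/\log m)$, and earlier methods remain preferable at high accuracy.
Section~\ref{sec:lower} shows that batching cannot avoid this dependence.
For directed networks we obtain a weaker guarantee, in which each link receives an $\epsilon$ fraction of its rate in the reverse direction for free (Corollary~\ref{cor:directed}).

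\subsection{Previous Work}

{\bf Solving the relaxation.}
The problems above are linear programs with $O(mk)$ variables, and so are solvable in polynomial time.
Lagrangian subgradient methods were developed for the cost objective in \cite{LRM06} and for the rate objective in \cite{LLL06}.
Each iteration solves a flow problem for every terminal.
Separating over the cut constraints by maximum flows similarly takes one flow per terminal.
Modern first-order methods for multicommodity flow \cite{She17} also store every commodity on every edge.

Faster algorithms either lose a factor of two or restrict the terminal set.
The spanning tree heuristic runs in nearly linear time \cite{Meh88} and is within a factor $2$ of \eqref{eq:cost} \cite{GB93}.
The multicast capacity is within a factor $2$ of the minimum Steiner cut \cite{LLL09}, which can be approximated in nearly linear time \cite{LNPS23}.
When $k=1$, problems \eqref{eq:cost} and \eqref{eq:cong} are shortest path and maximum flow.
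When $T=V\setminus\{r\}$, they are minimum spanning tree \cite{Edm67} and fractional spanning tree packing, for which \cite{CQ17} gave a nearly linear time approximation scheme.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
\textbf{Year}&\textbf{Author}&\textbf{Complexity}&\textbf{Ratio}&\textbf{Problem}&\textbf{Terminals}\\
\hline\hline
1988&\cite{Meh88}&$\tilde O(m)$&$2$&\eqref{eq:cost}&Any\\ \hline
2006&\cite{LRM06}&$\Omega(mk)$ per iteration&Tends to $1$&\eqref{eq:cost}&Any\\ \hline
2006&\cite{LLL06}&$k$ flows per iteration&Tends to $1$&\eqref{eq:cong}&Any\\ \hline
2017&\cite{CQ17}&$\tilde O(m/\epsilon^2)$&$1+\epsilon$&\eqref{eq:cong}&$V\setminus\{r\}$\\ \hline
2023&\cite{LLL09,LNPS23}&$\tilde O(m\,\poly(1/\epsilon))$&$2+\epsilon$&\eqref{eq:cong}&Any\\ \hline
2026&This work&$2^{O(1/\epsilon)}\tilde O(m)$&$1+\epsilon$&\eqref{eq:cost}, \eqref{eq:cong}&Any\\ \hline
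\end{tabular}
\caption{Algorithms for the bidirected cut relaxation and undirected coded multicast.}
\end{table}

\noindent{\bf Serving many terminals at once.}
Borchers and Du \cite{BD97} showed that Steiner trees can be broken into components with $L$ terminals at a loss of $1+O(1/\log L)$, with tight examples on binary trees.
Lemma~\ref{lem:overlap} gives a tradeoff of this form for fractional bidirected solutions, which need not decompose into trees.
Its case $L=1$ is close to the multiflow theorem of Lov\'asz and Cherkassky \cite{Lov76,Che77} and to the uncrossing behind isolating cuts \cite{LP20,AKT21}.
A single flow computation is used to examine many sinks in algorithms for directed minimum cut \cite{CLN21,Qua25}.
Viewing dual solutions as maps from the vertices to vectors indexed by terminals goes back to \cite{CDV11}.

\medskip\noindent{\bf Penalized flow objectives.}
Our solvers use known techniques.
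Moving the conservation constraints into the objective, with a penalty which pays for repairing them, is due to Sherman \cite{She13}.
An $\ell_1$ penalty made exact by a rounding step is also used for optimal transport in \cite{JST19}.
Running multiplicative weights against approximate dual solutions of transshipment follows \cite{Zuz23}.

\section{Overview}
\label{sec:overview}

Section~\ref{ssec:formulation} introduces the batched formulation and states our results, and Section~\ref{ssec:notation} fixes notation.
We optimize over the formulation in Section~\ref{sec:algorithm}, and prove that it is accurate in Section~\ref{sec:rounding}.

\subsection{Batched flow formulation}
\label{ssec:formulation}

A \emph{labeling} $\sigma:T\to[q]$ defines batches $D_j=\sigma^{-1}(j)$ and source sets $R_j=\{r\}\cup D_{j+1}\cup\dots\cup D_q$.
A \emph{$j$-flow} has net inflow $1$ at every vertex of $D_j$ and net inflow $0$ at every vertex outside $D_j\cup R_j$.
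Let $\cB_\sigma$ consist of all $x\in\R^A_{\ge0}$ which dominate some $j$-flow for each $j\in[q]$.

\begin{lemma}[Batching is a restriction]
\label{lem:sound}
For every labeling, $\cB_\sigma\subseteq\cB$.
\end{lemma}
\begin{proof}
Let $S\subseteq V\setminus\{r\}$ contain a terminal, and let $j$ be the largest label in $S$.
Then $S$ is disjoint from $R_j$, so a $j$-flow has net inflow $|S\cap D_j|\ge1$ into $S$.
\end{proof}

We assume throughout that $1/\ln m\le\epsilon\le1$.
For smaller $\epsilon$, an exact linear programming algorithm already takes time $\poly(m)=2^{O(1/\epsilon)}$.
Let $\lambda=\Theta(\log m)$ be an integer with a sufficiently large leading constant, and set
\begin{equation}
\label{eq:params}
L=\lceil e^{2/\epsilon}\rceil,\quad p=\frac{\epsilon}{8\lambda L^2},\quad q=\Big\lceil\frac\lambda p\Big\rceil,\quad W=L+2\lambda,\quad N=\Big\lceil\frac{12W\lambda}{\epsilon}\Big\rceil.
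\end{equation}
To sample a labeling, draw independent geometric variables $J_t\in\{1,2,\dots\}$ with success probability $p$, and put $\sigma(t)=\min\{J_t,q\}$.
Draw $N$ independent labelings $\sigma_1,\dots,\sigma_N$ and define
\[
\hB=\Big\{\tfrac1N\textstyle\sum_\nu x^\nu\;:\;x^\nu\in\cB_{\sigma_\nu}\text{ for all }\nu\in[N]\Big\}.
\]
By Lemma~\ref{lem:sound} and convexity, $\hB\subseteq\cB$.
This formulation has $Q=Nq=2^{O(1/\epsilon)}\log^4m$ commodities, and is chosen without looking at costs or capacities.
Section~\ref{sec:rounding} proves the following.

\begin{theorem}[Rounding guarantee]
\label{thm:round}
Fix $x\in\cB$.
With high probability over the labelings, there is $x'\in\hB$ with $x'_a\le x_a+\epsilon\bar x_e$ for every edge $e$ and both of its arcs $a$.
\end{theorem}

Only the existence of $x'$ is needed.
Section~\ref{sec:algorithm} optimizes over $\hB$ directly, and obtains our main results.

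\begin{theorem}[Cost or congestion]
\label{thm:main}
For each of \eqref{eq:cost} and \eqref{eq:cong}, there is an algorithm which with high probability returns $x\in\cB$ whose objective is at most $1+\epsilon$ times the optimum.
It has work $2^{O(1/\epsilon)}m\log^{O(1)}m$ and depth $2^{O(1/\epsilon)}\log^{O(1)}m$.
\end{theorem}

\begin{theorem}[Cost and capacities]
\label{thm:both}
Suppose \eqref{eq:both} is feasible.
There is an algorithm which with high probability returns $x\in\cB$ with $\bar x\le(1+\epsilon)u$ and cost at most $1+\epsilon$ times the optimum.
It solves $2^{O(1/\epsilon)}\log^{O(1)}m$ minimum-cost flow problems with $O(m)$ arcs and polynomially bounded integer data, obtaining optimal flows and potentials.
Its remaining work is $2^{O(1/\epsilon)}m\log^{O(1)}m$.
\end{theorem}

Each of these flow problems takes time $m^{1+o(1)}$ \cite{CKL22}, with potentials recoverable by \cite{BNW22}.
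By Theorem 2.1 of the recent preprint \cite{Wic26}, expected time $m\log^{O(1)}m$ suffices.

\subsection{Notation}
\label{ssec:notation}

Costs and capacities are positive multiples of a common unit $m^{-O(1)}$ and are at most $m^{O(1)}$.
Real arithmetic, including exponentiation, has unit cost.
High probability means $1-m^{-C}$ for any desired constant $C$, and $\tilde O$ hides powers of $\log m$.
Vector inequalities and the positive part $z_+$ are entrywise, and $H_L=\sum_{j=1}^L1/j$.
For $x\in\R^A$, the vector $x^\rev$ exchanges the values on opposite arcs.
We identify $\bar x$ with the symmetric arc vector $x+x^\rev$.
For an arc $a=(v,w)$ and a function $z$ on $V$, we write $\nabla_az=z(w)-z(v)$.

In Section~\ref{sec:algorithm} flows are signed vectors in $\R^E$, relative to a fixed orientation of each edge.
A commodity $i=(\nu,j)$ has the batch $D_i$ and source set $R_i$ given by label $j$ of $\sigma_\nu$.
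Let $B_i$ map a flow to its net inflows on $V\setminus R_i$, let $b^i$ be the indicator of $D_i$, and let $\cF_i=\{h:B_ih=b^i\}$.
We regard vectors on $V\setminus R_i$ as demands in the contracted graph $G/R_i$, where the contracted vertex takes the balance.
A tuple $f=(f^i)_i$ is \emph{feasible} if $f^i\in\cF_i$ for every $i$, and $f_e\in\R^Q$ lists its values on $e$.
For lengths $\ell$, let $\norm{f^i}_\ell=\sum_e\ell_e|f^i_e|$ and $\norm f_\ell=\sum_i\norm{f^i}_\ell$.

\section{Main Algorithm}
\label{sec:algorithm}

We first express optimization over $\hB$ in terms of flows alone.
For $\omega\in\R^Q$ define
\[
P(\omega)=\frac1N\sum_{\nu\in[N]}\max_{j\in[q]}(\omega_{\nu,j})_+ .
\]
Given a feasible $f$, let $x(f)$ equal $P(f_e)$ on the forward arc of $e$ and $P(-f_e)$ on its backward arc.
Then $x(f)\in\hB$.
Conversely, by cancelling flow on opposite arcs, every point of $\hB$ dominates some $x(f)$.
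We let the \emph{load} $\gamma$ be one of the two functions
\[
\gamma_{\leftrightarrow}(\omega)=P(\omega)+P(-\omega),\qquad \gamma_{\to}(\omega)=\max\{P(\omega),P(-\omega)/\epsilon\}.
\]
The first is the total usage of an edge under $x(f)$, and the second is needed only for Corollary~\ref{cor:directed}.
Both are convex and positively homogeneous.
Since $\norm\omega_1/Q\le\gamma_\leftrightarrow(\omega)\le\norm\omega_1$, both satisfy
\begin{equation}
\label{eq:distortion}
\norm\omega_1/\kappa\le\gamma(\omega)\le\kappa\norm\omega_1,\qquad\text{where }\kappa=2Q/\epsilon .
\end{equation}
In particular, $\gamma$ is $\kappa$-Lipschitz in $\ell_1$.
Its value and a subgradient take $O(Q)$ operations to compute.
As $\kappa=2^{O(1/\epsilon)}\log^4m$, we can afford any polynomial dependence on $\kappa$.
Several routine proofs are deferred to Appendix~\ref{app:algorithm}.

\subsection{Repair Framework}

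We use the standard guarantee of multiplicative weights.

\begin{fact}[Theorem 2.2 in \cite{CL06}]
\label{fact:mw}
Let $h^{(1)},\dots,h^{(K)}\in[-\Lambda,\Lambda]^M$ be gain vectors, possibly chosen adaptively.
Let $\mu^{(s)}$ be the distribution proportional to $\exp(\eta\sum_{s'<s}h^{(s')})$, with $\eta=\Lambda^{-1}\sqrt{2\ln M/K}$.
Then
\[
\max_{v\in[M]}\frac1K\sum_sh^{(s)}_v\le\frac1K\sum_s\ip{\mu^{(s)}}{h^{(s)}}+\Lambda\sqrt{2\ln M/K}.
\]
\end{fact}

Fix lengths $\ell$ obeying the same bounds as the costs, and nonempty closed convex sets $\cK_i\subseteq\cF_i$.
We wish to minimize $\Gamma(f)=\sum_e\ell_e\gamma(f_e)$ over $\cK=\prod_i\cK_i$.
Our iterates will violate the constraints.
The next definition asks for a way to repair them, together with a linear penalty which pays for the repair.

\begin{definition}[Repair oracle]
Given $g\in\R^E$, a \emph{repair oracle} for $\cK_i$ returns $f\in\cK_i$ and $\zeta\in\R^E$ such that $|\zeta_e|\le2\ell_e$ for every $e$, and
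\[
\norm{f-g}_\ell\le\ip{\zeta}{g-f'}\quad\text{for all }f'\in\cK_i.
\]
It need only accept polynomially bounded $g$ lying on a grid of spacing $m^{-O(1)}$.
\end{definition}

\begin{algorithm}[ht]
\caption{$f=\texttt{Weighted-Load}(\ell,\cK)$: Approximately minimizes $\Gamma$ over $\cK$}
\label{alg:load}
\begin{algorithmic}
\STATE Call each repair oracle on $0$ to obtain $f^{(0)}\in\cK$. Set $\rho\gets\kappa^2\norm{f^{(0)}}_\ell$.
\STATE Let $\mathcal V$ be the $2mQ$ vertices of the ball $\{g:\norm g_\ell\le\rho\}$.
\STATE Initialize multiplicative weights on $\mathcal V$ with $\Lambda=3\kappa\rho$ and $K=\lceil288\kappa^8\epsilon^{-2}\ln(2mQ)\rceil$.
\FOR{$s=1,\dots,K$}
\STATE Round $\sum_{v\in\mathcal V}\mu^{(s)}_vv$ to a grid point $g^{(s)}$, with error at most $\epsilon\rho/(12\kappa^4)$ in $\norm\cdot_\ell$.
\STATE Call the repair oracles on the commodities of $g^{(s)}$ to obtain $f^{(s)}$ and $\zeta^{(s)}$.
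\STATE $\xi^{(s)}\gets\kappa\zeta^{(s)}+{}$a subgradient of $\Gamma$ at $g^{(s)}$.
\STATE Give each $v\in\mathcal V$ the gain $-\ip{\xi^{(s)}}v$.
\ENDFOR
\STATE \textbf{return} the $f^{(s)}$ of smallest $\Gamma$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Weighted load]
\label{lem:load}
Algorithm~\ref{alg:load} returns $f\in\cK$ with $\Gamma(f)\le(1+\epsilon)\min_\cK\Gamma$.
\end{lemma}
\begin{proof}
Let $f^*$ be a minimizer and $\opt=\Gamma(f^*)$.
The oracle guarantee at $0$ gives $\norm{f^{(0)}}_\ell\le2\norm{f^*}_\ell$.
With \eqref{eq:distortion}, this yields
\[
\norm{f^*}_\ell\le\kappa\opt\le\kappa\Gamma(f^{(0)})\le\rho\le2\kappa^3\opt .
\]
So $f^*$ lies in the convex hull of $\mathcal V$.
Some commodity carries a unit of flow, so $\rho\ge\min_e\ell_e$, and a grid of spacing $m^{-O(1)}$ suffices for the rounding step.
By Lipschitzness, the oracle guarantee and convexity,
\[
\Gamma(f^{(s)})\le\Gamma(g^{(s)})+\kappa\norm{f^{(s)}-g^{(s)}}_\ell\le\opt+\ip{\xi^{(s)}}{g^{(s)}-f^*}.
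\]
The entries of $\xi^{(s)}$ on an edge $e$ have magnitude at most $3\kappa\ell_e$, so all gains are bounded by $\Lambda$.
Fact~\ref{fact:mw} bounds the average of the last inner product by
\[
3\kappa\rho\sqrt{2\ln(2mQ)/K}+3\kappa\cdot\frac{\epsilon\rho}{12\kappa^4}\le\epsilon\,\opt.\qedhere
\]
\end{proof}

The oracles come from single-commodity algorithms.
We use two parallel subroutines, stated for connected undirected graphs with polynomially bounded weights.
Each has $\tilde O(m)$ work and $\tilde O(1)$ depth, and succeeds with high probability.

\begin{fact}[Transshipment \cite{Li20,RGH22}]
\label{fact:trans}
Given lengths $\ell$ and a demand $d$, one can compute a flow $h$ routing $d$ and potentials $\phi$ such that $|\phi(v)-\phi(w)|\le\ell_e$ on every edge $e=vw$, and $\norm h_\ell\le2\ip\phi d$.
\end{fact}

\begin{fact}[Congestion \cite{AKL24}]
\label{fact:cong}
Given capacities $u$, let $\mathrm{cong}(d)$ be the least value of $\max_e|h_e|/u_e$ over flows $h$ routing $d$.
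One can construct a linear map $C$ with $\tilde O(m)$ rows such that $\norm{Cd}_\infty\le\mathrm{cong}(d)\le\alpha\norm{Cd}_\infty$ for all demands $d$, where $\alpha=\log^{O(1)}m$.
Within the same bounds, one can multiply by $C$ or $C^\top$, and route any given $d$ with congestion at most $2\,\mathrm{cong}(d)$.
\end{fact}

\begin{lemma}[Implementing repairs]
\label{lem:repair}
A repair oracle for $\cF_i$ takes one application of Fact~\ref{fact:trans}.
Given bounds $U_e$ on the grid, a repair oracle for a nonempty set $\{h\in\cF_i:|h_e|\le U_e\text{ for all }e\}$ takes one minimum-cost flow with $O(m)$ arcs.
\end{lemma}

\subsection{Capacity Constraints}

The next two lemmas give the corresponding guarantees for \eqref{eq:cong} and \eqref{eq:both}.

\begin{lemma}[Maximum load]
\label{lem:maxload}
In $m\cdot\poly(\kappa,\log m)$ work and $\poly(\kappa,\log m)$ depth, one can find with high probability a feasible $f$ minimizing $\max_e\gamma(f_e)/u_e$ to within a factor $(1+\epsilon)^2$.
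\end{lemma}

\begin{lemma}[Load with a budget]
\label{lem:budget}
Given $\beta\in[m^{-O(1)},m^{O(1)}]$, suppose a feasible $f^*$ has $\gamma(f^*_e)\le u_e$ for all $e$ and $\sum_ec_e\gamma(f^*_e)\le\beta$.
Then $\poly(\kappa,\log m)$ minimum-cost flows and $m\cdot\poly(\kappa,\log m)$ further work suffice to find a feasible $f$ which meets all these bounds up to a factor $1+12\epsilon$.
\end{lemma}

We can now derive the main theorems.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:both}]
Take $\gamma=\gamma_\leftrightarrow$, and fix an optimal solution $x^*$ of the problem in question before drawing the labelings.
By Theorem~\ref{thm:round}, with high probability there is a feasible $f^*$ with $\gamma(f^*_e)\le(1+2\epsilon)\bar x^*_e$ for all $e$.

For \eqref{eq:cost}, run Algorithm~\ref{alg:load} with $\ell=c$, $\cK_i=\cF_i$ and the first oracle of Lemma~\ref{lem:repair}.
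It has $\poly(\kappa,\log m)$ iterations, each with $\tilde O(mQ)$ work and $\tilde O(1)$ depth.
For \eqref{eq:cong}, apply Lemma~\ref{lem:maxload}.
For \eqref{eq:both}, apply Lemma~\ref{lem:budget} with capacities $(1+2\epsilon)u$, trying all powers of $1+\epsilon$ between $\min_ec_e$ and $6\sum_ec_eu_e$ as $\beta$.
Keep the cheapest output which meets the promised capacity bound.
One of the guesses is between $1+2\epsilon$ and $(1+\epsilon)(1+2\epsilon)$ times the optimum, and the lemma applies to it.

In each case we return $x(f)\in\hB\subseteq\cB$, whose usage of $e$ is $\gamma(f_e)$.
All losses are $1+O(\epsilon)$, so rescaling $\epsilon$ by a constant finishes the proof.
\end{proof}

Since Theorem~\ref{thm:round} controls each arc separately, it also applies to one-way links.
In a directed network, the analogues of \eqref{eq:cost}--\eqref{eq:both} optimize over link rates $\xi\ge0$, in place of $\bar x$, subject to $\xi(\delta^-(S))\ge1$ for the same sets $S$.
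Let $\delta^+(S)$ denote the links leaving $S$.

\begin{corollary}[Directed networks with feedback]
\label{cor:directed}
For feasible directed instances, the bounds of Theorems~\ref{thm:main} and~\ref{thm:both} hold, except that the output is only guaranteed to satisfy the relaxed constraints $\xi(\delta^-(S))+\epsilon\,\xi(\delta^+(S))\ge1$.
\end{corollary}
\begin{proof}
Treat each link as an edge, and restrict to the connected component of $r$.
An optimal $\xi^*$, extended by zero on the backward arcs, lies in $\cB$.
Theorem~\ref{thm:round} gives a feasible $f^*$ with $P(f_e^*)\le(1+\epsilon)\xi^*_e$ and $P(-f^*_e)\le\epsilon\xi_e^*$, so that $\gamma_\to(f^*_e)\le(1+\epsilon)\xi_e^*$.
Repeat the preceding proof with $\gamma=\gamma_\to$, and output $\xi_e=\gamma_\to(f_e)$.
The vector $x(f)\in\cB$ is at most $\xi_e$ on each forward arc and $\epsilon\xi_e$ on each backward arc, which implies the relaxed constraints.
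\end{proof}

\section{Rounding to \texorpdfstring{$\hB$}{the batched formulation}}
\label{sec:rounding}

The flows which certify $x\in\cB$ may all use the same arc.
In that case, combining even a few of them into a batch multiplies the usage of that arc.
We first reroute the flows so that their overlap is bounded, and then show that the flows in a sparse random batch rarely collide.

\subsection{Flows with Bounded Overlap}

The rerouting is obtained by duality from the following map.
For $z\in\R^d$, let $z_{(j)}$ be its $j$th largest entry, and let $\tp(z)$ be the sum of the $L$ largest entries of $z_+$.

\begin{lemma}[Harmonic truncation]
\label{lem:trunc}
For integers $d>L\ge1$, define $\Pi:\R^d\to\R^d$ by
\[
\Pi(z)=\frac1{H_L}\sum_{j=1}^L\frac1j\,\big(z-z_{(j+1)}\mathbf 1\big)_+ .
\]
Then $\Pi$ fixes every nonnegative vector with at most one nonzero entry, and for all $z,\Delta\in\R^d$,
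\begin{equation}
\label{eq:trunc}
\big\|\big(\Pi(z+\Delta)-\Pi(z)\big)_+\big\|_1\le\tp(\Delta)+\frac{\tp(-\Delta)}{H_L}.
\end{equation}
\end{lemma}
\begin{proof}
A nonnegative vector with at most one nonzero entry has $z_{(j+1)}=0$ for all $j\ge1$, which gives the first claim.

For the second, divide the segment from $z$ to $z+\Delta$ into finitely many pieces, on each of which a single permutation sorts the coordinates.
The left side of \eqref{eq:trunc} is subadditive over the pieces.
The right side is positively homogeneous in $\Delta$, and hence additive over them.
It therefore suffices to consider one piece, on which we may assume that the coordinates are in nonincreasing order.

On this piece, $(z-z_{(j+1)}\mathbf1)_+$ changes by $\Delta_i-\Delta_{j+1}$ in each coordinate $i\le j$, and is zero in the other coordinates.
The positive part of the change has $\ell_1$ norm at most
\[
\sum_{i\le j}(\Delta_i)_++j(-\Delta_{j+1})_+\le\tp(\Delta)+j(-\Delta_{j+1})_+ .
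\]
Average with the weights $1/(jH_L)$.
The factors $j$ cancel, and $\sum_{j\le L}(-\Delta_{j+1})_+\le\tp(-\Delta)$.
\end{proof}

\begin{lemma}[Bounded overlap]
\label{lem:overlap}
Let $x\in\cB$, $X\subseteq T$ and $L\ge1$, and put $y=x+x^\rev/H_L$.
There are flows $g_t\in\R^A_{\ge0}$, for $t\in X$, such that $g_t$ is a convex combination of directed paths from $(X\cup\{r\})\setminus\{t\}$ to $t$, and
\[
g_t\le y\quad\text{for all }t\in X,\qquad\sum_{t\in X}g_t\le Ly.
\]
\end{lemma}
\begin{proof}
Let $\mathcal G_t$ be the set of $g$ with $0\le g\le y$, net inflow $1$ at $t$, and net inflow $0$ outside $X\cup\{r\}$.
This polytope is nonempty because $x\in\cB$.
It suffices to find $g_t\in\mathcal G_t$ with $\sum_tg_t\le Ly$, since we may then decompose $g_t$ into paths and cycles and keep only the paths ending at $t$.
By the separating hyperplane theorem, such flows exist if for every $\ell\in\R^A_{\ge0}$,
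\begin{equation}
\label{eq:sep}
\sum_{t\in X}\min_{g\in\mathcal G_t}\ip\ell g\le L\ip\ell y.
\end{equation}
By linear programming duality, there is $z^t:V\to\R$, vanishing on $(X\cup\{r\})\setminus\{t\}$, with
\begin{equation}
\label{eq:dual}
\min_{g\in\mathcal G_t}\ip\ell g=z^t(t)-\sum_{a\in A}y_a(\nabla_az^t-\ell_a)_+ ,
\end{equation}
and $z^t$ maximizes the right side among such functions.
Replacing $z^t$ by its positive part does not decrease the right side, so we may assume $z^t\ge0$.

Let $Z(v)=(z^t(v))_{t\in X}$, padded with zeros to have more than $L$ entries, and put $\phi(v)=\Pi(Z(v))$.
We have $Z(r)=0$, and for $t\in X$ only entry $t$ of $Z(t)$ can be nonzero.
Lemma~\ref{lem:trunc} gives $\phi_t(r)=0$ and $\phi_t(t)=z^t(t)$.
Summing the differences of $\phi_t$ along a unit flow from $r$ to $t$ within the capacities $x$, we obtain $z^t(t)\le\sum_ax_a(\nabla_a\phi_t)_+$.
Now sum over $t$ and apply \eqref{eq:trunc}:
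\begin{align*}
\sum_{t\in X}z^t(t)&\le\sum_ax_a\Big(\tp(\nabla_aZ)+\frac{\tp(-\nabla_aZ)}{H_L}\Big)
=\sum_ay_a\,\tp(\nabla_aZ)\\
&\le\sum_ay_a\Big(L\ell_a+\sum_{t\in X}(\nabla_az^t-\ell_a)_+\Big).
\end{align*}
The equality holds because reversing $a$ negates $\nabla_aZ$.
The last step bounds each of the $L$ summands of $\tp$ by $\ell_a$ plus its excess over $\ell_a$.
Together with \eqref{eq:dual}, this is \eqref{eq:sep}.
\end{proof}

\subsection{Random Batches}

From now on we use the parameters \eqref{eq:params} and the vector $y$ of Lemma~\ref{lem:overlap}.
Note that $L\ge8$, $1/H_L\le\epsilon/2$ and $y\le\bar x$.

Adding the flows $g_t$ over a random batch can go wrong in two ways.
Two of them may overload an arc, or one may start at another member of the batch.
Each event involves two sampled terminals, so its expected effect is quadratic in $p$.
We prove the following bound in Appendix~\ref{app:rounding}.

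\begin{lemma}[One batch]
\label{lem:batch}
Fix $x\in\cB$ and $X\subseteq T$.
Let $D$ contain each element of $X$ independently with probability $p$.
There is a flow $F\in\R^A_{\ge0}$, depending on $D$, with net inflow $1$ on $D$ and $0$ outside $X\cup\{r\}$, whose excess $Y=(F-y)_+$ satisfies
\[
\E[Y]\le L^2p^2\,\bar x,\qquad\Pr\big[Y\le W\bar x\big]\ge1-(m+1)k\,2^{-\lambda}.
\]
\end{lemma}

There are only about $\lambda/p$ batches, so the total expected excess is small.
Averaging over labelings turns this into a bound which holds on all arcs at once.

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Consider one labeling, with geometric variables $J_t$.
For $j\in[q]$, condition on $X_j=\{t:J_t\ge j\}$.
The set $\{t:J_t=j\}$ then contains each element of $X_j$ independently with probability $p$.
Let $F_j$ and $Y_j$ be given by Lemma~\ref{lem:batch}, and let $Y$ be the entrywise maximum of $Y_1,\dots,Y_q$.
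Since $qp\le2\lambda$,
\[
\E[Y]\le qL^2p^2\,\bar x\le2\lambda pL^2\,\bar x=\tfrac\epsilon4\,\bar x .
\]
Call the labeling \emph{good} if $J_t\le q$ for all $t$ and $Y\le W\bar x$.
It fails to be good with probability at most $ke^{-\lambda}+q(m+1)k2^{-\lambda}$.
If it is good, each $F_j$ is a $j$-flow, so $y+Y\in\cB_\sigma$.

Let $Y^1,\dots,Y^N$ be the independent copies of $Y$ for the $N$ labelings.
They vanish on arcs with $\bar x_a=0$.
On any other arc, the variables $\min\{1,Y^\nu_a/(W\bar x_a)\}$ are independent, lie in $[0,1]$, and have mean at most $\epsilon/(4W)$.
By the Chernoff bound, their average exceeds $\epsilon/(2W)$ with probability at most $\exp(-N\epsilon/(12W))\le e^{-\lambda}$.

As $\epsilon\ge1/\ln m$, we have $Nq\le\lambda^4m^{O(1)}$.
A union bound now shows that, with high probability, all labelings are good and none of the $2m$ averages exceeds $\epsilon/(2W)$.
In that event $x'=y+\frac1N\sum_\nu Y^\nu$ belongs to $\hB$, and
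\[
x'\le x+\tfrac\epsilon2x^\rev+\tfrac\epsilon2\bar x\le x+\epsilon\bar x.\qedhere
\]
\end{proof}

\section{Limits of Batching}
\label{sec:lower}

We show that $2^{\Omega(1/\epsilon)}$ batches are needed, however the labelings are chosen.
The instance is a weighted binary tree, as in \cite{BD97}.

\begin{proposition}
\label{prop:lower}
For every $q\ge1$ there is an instance of \eqref{eq:cost} in which, for every labeling $\sigma:T\to[q]$, every $x\in\cB_\sigma$ costs at least $1+1/(2\log_2q+8)$ times the optimum.
The same bound holds for any average of such points.
\end{proposition}
\begin{proof}
Take a complete binary tree of height $h$ whose $k=2^h$ leaves are the terminals, where $4q\le k<8q$.
Attach $r$ above its top vertex.
The edge above a vertex of height $i$ costs $2^i$.
Every point of $\cB$ is at least $1$ on each downward arc, and the optimum is $(h+1)k$.
Since $h+1\le\log_2q+4$, it suffices to show that $x$ pays at least $k/2$ more than this.

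If $x$ is at least $2$ on the arc leaving $r$, that arc gives an extra cost of $k$.
Otherwise, extract from the $q$ batch flows a family of weighted simple paths delivering one unit to each terminal.
Paths starting at $r$ have total weight at most $2q\le k/2$.
The remaining paths, of total weight at least $k/2$, start at leaves.

Charge each remaining path to the upward arc $a$ by which it enters its highest vertex.
If $a$ leaves a vertex of height $i$, the path ends at one of the $2^i$ leaves below the sibling of that vertex.
Each of these leaves receives at most $x_a$ through $a$.
Thus $a$ is charged at most $2^ix_a$, which is its cost under $x$.
The upward arcs therefore cost at least $k/2$.
The statement about averages follows because cost is linear.
\end{proof}

This bound concerns batched formulations only.
We leave open whether \eqref{eq:cost} and \eqref{eq:cong} admit algorithms running in time $\tilde O(m\,\poly(1/\epsilon))$, and whether the reverse capacity in Corollary~\ref{cor:directed} can be removed.

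\appendix

\section{Missing proofs from Section~\ref{sec:algorithm}}
\label{app:algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
For $\cF_i$, apply Fact~\ref{fact:trans} in $G/R_i$ to the demand $b^i-B_ig$.
Shift $\phi$ to vanish on the contracted vertex, and return $f=g+h$ and $\zeta=-2B_i^\top\phi$.
Then $|\zeta_e|\le2\ell_e$, and for any $f'\in\cF_i$,
\[
\norm{f-g}_\ell\le2\ip\phi{b^i-B_ig}=\ip\zeta{g-f'}.
\]

For the capacitated set, let $f$ minimize $\norm{f-g}_\ell$ over the set.
Each edge has a convex cost on $[-U_e,U_e]$ with at most two linear pieces.
After shifting its flow by $U_e$, we represent these pieces by parallel arcs of costs $-\ell_e$ and $\ell_e$.
Scaling by the grid makes the data integral and polynomially bounded.

Let $\phi$ be optimal potentials, shifted to vanish on the contracted vertex, and let $\psi=B_i^\top\phi$.
Then $f_e$ minimizes $\ell_e|s-g_e|-\psi_es$ over $s\in[-U_e,U_e]$.
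Put $\theta_e=\ell_e\,\mathrm{sign}(f_e-g_e)$ if $f_e\ne g_e$.
Otherwise, let $\theta_e$ be the point of $[-\ell_e,\ell_e]$ closest to $\psi_e$.
In both cases, optimality of $f_e$ gives $(\theta_e-\psi_e)(s-f_e)\ge0$ for all $s\in[-U_e,U_e]$.
For any $f'$ in the set, summing over edges yields $\ip\theta{f'-f}\ge\ip\phi{B_i(f'-f)}=0$.
Hence
\[
\norm{f-g}_\ell=\ip\theta{f-g}\le\ip\theta{f'-g},
\]
and we return $f$ and $\zeta=-\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:maxload}]
We first show how to maximize $\ip\psi\omega$ subject to $\gamma(\omega)\le1$ in $O(Q)$ operations.
Choose $\nu$ maximizing $\sum_j(\psi_{\nu,j})_+$.
Let $\omega^+$ equal $N$ on the coordinates $(\nu,j)$ where $\psi$ is positive, and zero elsewhere.
Define $\omega^-$ symmetrically, with entries $-N$ on the negative coordinates of the best block.
For every $\omega$,
\[
\ip\psi\omega\le\ip\psi{\omega^+}P(\omega)+\ip\psi{\omega^-}P(-\omega).
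\]
So the better of $\omega^+$ and $\omega^-$ is optimal for $\gamma_\leftrightarrow$, and $\omega^++\epsilon\omega^-$ is optimal for $\gamma_\to$.

Let $f^*$ be an optimal feasible tuple, with value $\tau^*$.
Some commodity carries a unit of flow, and all commodities can be routed along a spanning tree.
Thus $1/(\kappa m\max_eu_e)\le\tau^*\le\kappa Qk/\min_eu_e$.
We run the procedure below for each of the $O(\epsilon^{-1}\log m)$ powers $\tau$ of $1+\epsilon$ covering this range, and keep the best output.
Every run outputs a feasible tuple, so it suffices to analyze the run with $\tau^*\le\tau\le(1+\epsilon)\tau^*$.

Let $C_i$ be the map of Fact~\ref{fact:cong} for $G/R_i$, and let $\mathcal Z=\{g:\gamma(g_e)\le\tau u_e\text{ for all }e\}$.
For $g\in\mathcal Z$, form a gain vector by listing all entries of $\pm C_i(b^i-B_ig^i)$ over all $i$.
It has $M=\tilde O(mQ)$ entries.
Since $f^*\in\mathcal Z$, the flow $f^{*i}-g^i$ routes $b^i-B_ig^i$ with congestion at most $2\kappa\tau$.
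So the gains are bounded by $\Lambda=2\kappa\tau$.

Run multiplicative weights for $K=\lceil32\alpha^2\kappa^6\epsilon^{-2}\ln M\rceil$ steps.
In step $s$, choose $g^{(s)}\in\mathcal Z$ to minimize the gain weighted by $\mu^{(s)}$.
This takes one product with each $C_i^\top$, followed by a linear optimization on each edge as above.
The minimum is nonpositive, because $f^*$ has zero gain.
By Fact~\ref{fact:mw}, the average $g\in\mathcal Z$ of the iterates satisfies
\[
\norm{C_i(b^i-B_ig^i)}_\infty\le\frac{\epsilon\tau}{2\alpha\kappa^2}\quad\text{for all }i.
\]
Use Fact~\ref{fact:cong} to route each residual demand with congestion at most $\epsilon\tau/\kappa^2$, and add these flows to $g$.
The result is feasible.
By \eqref{eq:distortion} and $Q\le\kappa$, the load of $e$ increases by at most $\kappa Q\epsilon\tau u_e/\kappa^2\le\epsilon\tau u_e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:budget}]
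Define the $m+1$ convex functions
\[
h_e(f)=\gamma(f_e)/u_e\quad(e\in E),\qquad h_0(f)=\textstyle\sum_ec_e\gamma(f_e)/\beta .
\]
All of them are at most $1$ at $f^*$.
Choose grid values $U_e\in[\kappa u_e,2\kappa u_e]$, and let $\cK_i$ contain the flows of $\cF_i$ bounded by $U$ in absolute value.
By \eqref{eq:distortion}, $f^*\in\cK$, and every $f\in\cK$ has $h_e(f)\le2\kappa^2Q\le2\kappa^3$.

Run multiplicative weights on these functions with $\Lambda=2\kappa^3$ and $K=\lceil8\kappa^6\epsilon^{-2}\ln(m+1)\rceil$.
Given the current distribution $\mu$, obtain $\ell_e$ by rounding
\[
\frac{\mu_e+\epsilon/m}{u_e}+\frac{(\mu_0+\epsilon)c_e}{\beta}
\]
up to a grid, increasing it by a factor of at most $1+\epsilon$.
These lengths lie between $m^{-O(1)}$ and $m^{O(1)}$, and $\Gamma(f^*)\le(1+\epsilon)(1+2\epsilon)$.
Run Algorithm~\ref{alg:load} with the second oracle of Lemma~\ref{lem:repair}.
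Its output $f\in\cK$ has
\[
\ip\mu{h(f)}+\epsilon h_0(f)\le\Gamma(f)\le(1+\epsilon)^2(1+2\epsilon)\le1+11\epsilon .
\]
In particular, $h_0(f)\le12/\epsilon\le\Lambda$, so we may use $h(f)$ as the gain vector.
By Fact~\ref{fact:mw} and convexity, each of the $m+1$ functions is at most $1+12\epsilon$ at the average of the $K$ outputs.
\end{proof}

\section{Missing proofs from Section~\ref{sec:rounding}}
\label{app:rounding}

We use the following consequence of the integrality gap of the undirected cut relaxation.

\begin{fact}
\label{fact:trees}
For $x\in\cB$, there is a distribution on at most $m+1$ trees, each containing $T\cup\{r\}$, under which every edge $e$ appears with probability at most $2\bar x_e$.
\end{fact}
\begin{proof}
The vector $\bar x$ gives weight at least $1$ to every undirected cut separating $T\cup\{r\}$.
By \cite{GB93}, for all nonnegative edge lengths $\ell$ there is then a Steiner tree of length at most $2\sum_e\ell_e\bar x_e$.
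As in \cite{CV02}, the separating hyperplane theorem implies that $2\bar x$ dominates a convex combination of Steiner trees.
Carath\'eodory's theorem bounds its support.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:batch}]
Fix the flows $g_t$ of Lemma~\ref{lem:overlap}, their path decompositions, and the trees of Fact~\ref{fact:trees}, before sampling $D$.
Let $\pi_{ts}$ be the weight of the paths of $g_t$ starting at $s$, so that $\pi_{tt}=0$ and $\sum_s\pi_{ts}=1$.
For $t\in D$, delete the paths of $g_t$ which start in $D$.
This leaves $t$ with a deficit $d_t=\sum_{s\in D}\pi_{ts}\le1$.
Let $F'$ be the sum over $t\in D$ of the surviving paths.
We will set $F=F'+F''$, where $F''$ delivers the deficits from $(X\setminus D)\cup\{r\}$.

\emph{Collisions.}
Fix an arc $a$ with $y_a>0$, as $F'$ vanishes on the other arcs.
The numbers $w_t=g_t(a)/y_a$ lie in $[0,1]$ and sum to at most $L$.
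The Bonferroni inequality gives
\[
1\ge1-\prod_{t\in D}(1-w_t)\ge\sum_{t\in D}w_t-\sum_{\{s,t\}\subseteq D}w_sw_t ,
\]
where the last sum is over pairs of distinct terminals.
Hence $(F'_a-y_a)_+\le y_a\sum_{\{s,t\}\subseteq D}w_sw_t$.
Taking expectations and using $y\le\bar x$,
\begin{equation}
\label{eq:collide}
\E\big[(F'-y)_+\big]\le\tfrac12L^2p^2\,\bar x,\qquad\text{and always}\qquad F'\le L\bar x .
\end{equation}

\emph{Deficits.}
Take one tree of the distribution, and walk around it from $r$, traversing each of its edges once in each direction.
List $X$ in order of first visit as $t_1,t_2,\dots$, and put $t_0=r$.
The part of the walk between the first visits to $t_{i-1}$ and $t_i$ is \emph{segment} $i$.
The segments are arc-disjoint.
For each $t_i\in D$, send $d_{t_i}$ along the walk to $t_i$ from the last earlier vertex of the list which is not in $D$.
The flow on segment $i$ is
\[
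\sum_{l\ge0}\mathbf 1[t_i,\dots,t_{i+l}\in D]\,d_{t_{i+l}} .
\]
The term $l=0$ has expectation at most $p^2$, because $\pi_{tt}=0$.
For $l\ge1$, the term has expectation at most $p^{l+1}$.
As $p\le1/2$, the expected flow on the segment is at most $3p^2$.

Let $F''$ be the average of these flows under the distribution on trees.
Fact~\ref{fact:trees} gives $\E[F'']\le6p^2\bar x$.
Moreover, except with probability $(m+1)kp^\lambda\le(m+1)k2^{-\lambda}$, none of the lists has $\lambda$ consecutive members in $D$.
In that event every segment carries at most $\lambda$, so $F''\le2\lambda\bar x$.

The flow $F=F'+F''$ has the required net inflows, and $Y\le(F'-y)_++F''$.
Combining the last paragraph with \eqref{eq:collide} gives $\E[Y]\le(L^2/2+6)p^2\bar x\le L^2p^2\bar x$.
It also gives $Y\le(L+2\lambda)\bar x=W\bar x$ with the stated probability.
\end{proof}

\end{document}
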